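# Exact electron-hole correlation function and dynamical instability line of the Anderson model in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean-field theory of Anderson localization should become exact in some limit of the original lattice model, and it should determine the two-particle dynamics. We derive such a theory for the hypercubic lattice by letting $d\to\infty$ with hopping $t\sim1/(d\ln d)$. The averaged electron-hole correlation function at imaginary frequency is obtained in closed form, including its leading dependence on the wave vector. All lattice loops are retained, and the errors are controlled rigorously. The solution holds throughout the localized phase. On the other side of the localization threshold it holds at all frequencies above an explicit instability line, and it provably fails beyond that line. The line ends at the threshold with an essential singularity. In the static limit, the polarizability and the localization length of the limiting solution diverge with exponent $1/2$.

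## I. Introduction

Anderson showed that a sufficiently random potential stops the diffusion of a quantum particle [1]. The effect is invisible in the averaged one-particle resolvent and must be sought in the electron-hole correlation function. The self-consistent theory of Vollhardt and Wölfle approximates this function [2], but has no small parameter at the transition. The usual limit of infinite dimension, $t\sim d^{-1/2}$, is controlled. It gives the coherent-potential approximation (CPA), which does not localize [3].

Janiš recently proposed a microscopic mean-field theory based on a local approximation to the parquet equations [4,5]. It predicts a bifurcation of the irreducible vertex, a divergent polarizability, an order parameter, and an instability line in the energy-frequency plane. These predictions rest on truncations whose error is not estimated. It remained open which of them are properties of the Anderson model itself.

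Rigorous results on $\mathbb Z^d$ concern regimes away from the transition. Localization is known at strong disorder [6,7], down to Anderson's original estimate [8]. Absolutely continuous spectrum at sufficiently weak disorder in $d\ge3$ was announced recently [9].

Much more is known on trees. The threshold found by Abou-Chacra, Thouless, and Anderson [10] has been established at large connectivity [11], and so has the mobility edge [12]. The critical correlations and the essential singularity on trees are known at the level of theoretical physics [13–16]. Their transfer to hypercubic lattices has relied on effective-medium or loop expansions, numerics, and phenomenological scaling [17].

In this paper we compute the electron-hole correlation function of the Anderson model on $\mathbb Z^d$ itself, in the limit of high dimension in which the transition survives. We are not aware of an earlier controlled calculation of this function, or of a sharp dynamical instability line, on these lattices.

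Several ingredients are borrowed. The expansion in self-avoiding paths is Anderson's, and the use of fractional moments with exponent close to one follows Refs. [7,8]. The saturation of consecutive resonances was identified on trees in Ref. [10]. The dominance of resonant pairs goes back to Mott [18] and was used on random graphs in Ref. [14]. What is added here is a frequency-dependent bound that is sharp in the presence of loops, together with the exact weight of the resonant paths.

The model and the exact relations we need are given in Sec. II. The main result is stated and proved in Sec. III. Its consequences for the instability line and the localized phase follow in Sec. IV. Section V summarizes what has and has not been established.

## II. Model and fundamental relations

### A. Hamiltonian and high-dimensional limit

We consider

$$
H=t\sum_{x\sim y}|x\rangle\langle y|+\sum_xV_x|x\rangle\langle x|
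\tag{1}
$$

on $\mathbb Z^d$. The potentials are independent, with a compactly supported density $\rho\le\rho_\infty$. We fix an energy $E$ at which $\rho$ is continuous and positive. Angular brackets denote the configurational average, and $|x|=\sum_i|x_i|$.

Put $K=2d$ and $\ell=\ln(1/t)$. We let $d\to\infty$ and $t\to0$ at a fixed value of

$$
\lambda=4\rho(E)\,Kt\,\ell .
\tag{2}
$$

Thus $\ell\sim\ln d$ and $Kt=O(1/\ell)$. The resolvent $G=(H-z)^{-1}$ is taken at

$$
z=E+i\eta,\qquad \eta=t^{a},\qquad 1<a\le\infty .
\tag{3}
$$

The static case $a=\infty$ stands for any sequence of $\eta$ with $\ell^{-1}\ln(1/\eta)\to\infty$, however fast it decreases.

Constants $C$ are independent of $d$ and of the auxiliary small parameters $\varepsilon,\delta$. Constants $C_\varepsilon$ may depend on $\varepsilon$ and $\delta$. The symbol $o(1)$ refers to $d\to\infty$ with these parameters fixed.

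### B. Electron-hole correlation function and Ward identity

The energy-resolved density profile at times of order $1/\eta$ is

$$
P(x)=\frac{\eta}{\pi}\big\langle|G(x,0)|^2\big\rangle .
\tag{4}
$$

The correlation function $\Phi^{RA}$ of Ref. [5], at imaginary frequency $\omega=2i\eta$, is

$$
\Phi^{RA}(E;\omega,\mathbf q)=\frac{2\pi}{-i\omega}\sum_xP(x)e^{-i\mathbf q\cdot x}.
\tag{5}
$$

The resolvent identity $\operatorname{Im}G=\eta\,G^\dagger G$ gives the Ward identity

$$
\sum_xP(x)=n_\eta\equiv\pi^{-1}\langle\operatorname{Im}G(0,0)\rangle .
\tag{6}
$$

It holds for every spectral type. Information on localization is therefore contained in the $\mathbf q$ dependence of $\Phi^{RA}$.

### C. Cavity relations

Let $G_\Lambda$ be the resolvent of $H$ restricted to $\Lambda\subset\mathbb Z^d$. For $x\in\Lambda$ define

$$
\Gamma_x=G_\Lambda(x,x),\quad \psi_x=\frac{G_\Lambda\delta_x}{\Gamma_x},\quad N_x=\|\psi_x\|\ge1,\quad R_x=|\psi_x(0)| .
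$$

We set $R_x=0$ if $0\notin\Lambda$. With $v=\sum_{y\sim x}\delta_y$, the Schur formula gives

$$
\psi_x=\delta_x-tG_{\Lambda\setminus x}v,\qquad
\Gamma_x^{-1}=V_x-z-\Sigma_x=W_x-i\eta N_x^2 .
\tag{7}
$$

Here $\Sigma_x=t^2v^TG_{\Lambda\setminus x}v$ and $W_x=V_x-E-\operatorname{Re}\Sigma_x$. The imaginary part in Eq. (7) follows from the resolvent identity. Neither $\psi_x$ nor $\Sigma_x$ depends on $V_x$. Conditionally on all other potentials, therefore,

$$
\operatorname{Prob}(|\Gamma_x|>r)\le 2\rho_\infty/r,\qquad |\Gamma_x|\le 1/(\eta N_x^2).
\tag{8}
$$

We fix a constant $\Sigma_*$ such that $|\Sigma_x|>\Sigma_*$ implies $|\Gamma_x|<1$. This is possible because the potential is bounded.

We use two decompositions of $\psi_x$. In both, quantities at a neighbor $y$ refer to $\Lambda\setminus x$. The first is Eq. (7) written out:

$$
\psi_x=\delta_x-\sum_{y\sim x}t\Gamma_y\psi_y .
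\tag{9}
$$

The second follows from $G_{\Lambda\setminus x}=G_{\Lambda\setminus\{x,y\}}+\Gamma_y\psi_y\psi_y^T$:

$$
\psi_x=\psi_x^{(y)}-\theta_y\,t\Gamma_y\psi_y,\qquad
\Sigma_x=\Sigma_x^{(y)}+t^2\theta_y^2\Gamma_y .
\tag{10}
$$

The superscript $(y)$ refers to $\Lambda\setminus y$, and $\theta_y=v^T\psi_y$. In Eq. (10) only $\Gamma_y$ depends on $V_y$. On a tree $\theta_y=1$, so this factor carries the effect of the loops.

Averaging over $V_x$ in Eq. (4) gives, on any $\Lambda$,

$$
P_\Lambda(x)=\Big\langle w(\Sigma_x)\frac{R_x^2}{N_x^2}\Big\rangle,\qquad
w(\Sigma)=\frac1\pi\operatorname{Im}\!\int\!\frac{\rho(V)\,dV}{V-z-\Sigma}.
\tag{11}
$$

The weight obeys $w\le\rho_\infty$ and $w\le C/|\Sigma|$. It tends to $\rho(E)$ as $\Sigma,\eta\to0$.

We also need the standard weak-$L^1$ bound $\operatorname{Prob}(|G_\Lambda(y,y')|>r)\le C/r$, which is uniform in $\Lambda,y,y',z$ and the hopping [7]. With $s=1-1/\ell$ it gives $\langle|\Sigma_x|^s\rangle\le CK^2t^{2s}\ell\le C/\ell$. Hence

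$$
\operatorname{Prob}(|\Sigma_x|>\delta)\le C_\varepsilon/\ell,\qquad n_\eta=\langle w(\Sigma_0)\rangle\to\rho(E).
\tag{12}
$$

## III. Expansion in resonant paths

### A. Transfer kernel and main result

The dominant configurations will turn out to be paths whose two ends are in resonance, with amplitudes $t^{b_j}$ on the intermediate sites. The exponents $b_j$ perform a random walk with the kernel

$$
\mathcal K_a(b,b')=\tfrac12\,\mathbf 1\{|b-b'|<1\}\,\mathbf 1\{b+b'<a-1\},\qquad b,b'\ge0 .
\tag{13}
$$

Let $\mu(a)$ be its norm on $L^2(0,\infty)$, with $\mu(\infty)=1$. Using the iterated kernels, define

$$
k_n(a)=\mathcal K_a^{\,n}(0,0),\qquad F_a(s)=\sum_{n\ge1}k_n(a)s^n .
\tag{14}
$$

For finite $a$ the kernel is Hilbert-Schmidt and irreducible on $[0,\min(a-1,a/2))$. By the Perron-Frobenius theorem, $\mu(a)$ is a simple eigenvalue with a positive normalized eigenfunction $f_a$, and $f_a(0)>0$. The function $\mu(a)$ is continuous and increases strictly from $0$ to $1$ (see also Sec. IV B). For $\lambda>1$ we can thus define $a_c(\lambda)$ by $\lambda\mu(a_c)=1$.

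**Theorem.**

(i) *If $\lambda\mu(a)<1$, then for every $n\ge1$*

$$
\lim_{d\to\infty}\ \ell\sum_{|x|=n}P(x)=\frac\pi2\,\rho(E)\,\lambda^nk_n(a).
\tag{15}
$$

*Moreover, $\ell\sum_x|x|^mP(x)$ stays bounded for every $m\ge1$.*

(ii) *If $\lambda>1$ and $a\ge a_c(\lambda)$, then $\ell\sum_{x\ne0}P(x)\to\infty$.*

We assume $\lambda\mu(a)<1$ until Sec. III E.

### B. Control of long paths

Put $p=1+\gamma/\ell$ and $[X]=\ell^{-1}\ln X$. We choose the constant $\gamma$, a weight $J(b)$, and a class of admissible sets $\Lambda$ as follows.

*Static case, $a=\infty$.* All $\Lambda$ are admissible and $J\equiv1$. We take $\gamma<0$ with $\lambda\sinh\gamma/\gamma<1$.

*Dynamic case, $a<\infty$.* Admissible sets have diameter at most $L=\ell^2$. Take $\lambda<\lambda'<1/\mu(a)$ and $\phi=(1-\lambda'\mathcal K_a)^{-1}1$. This function is bounded, Lipschitz, and at least $1$. Set $J(b)=e^{-\gamma b}\phi(b)$ for $b\ge0$, and $J(b)=J(0)$ for $b<0$. We take $\gamma\ge\lambda'\phi(0)/2$ so large that $J$ is nonincreasing.

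In both cases there is $\vartheta_0<1$ such that, for $b\ge0$,

$$
\frac\lambda2\int_{-1}^1e^{\gamma\xi}J(b+\xi)\,\mathbf 1\{2b+\xi<a-1\}\,d\xi\le\vartheta_0J(b).
\tag{16}
$$

In the dynamic case the left-hand side is at most $\lambda e^{-\gamma b}[\mathcal K_a\phi(b)+\phi(0)/2\gamma]$. Since $\mathcal K_a\phi=(\phi-1)/\lambda'$, we may take $\vartheta_0=\lambda/\lambda'$. All arguments of $J$ below are at most $a+1$, so $J$ lies between two positive constants.

**Lemma 1.** *Let $U(x)=\sup_\Lambda\langle R_x^p\rangle$ and $\widehat U(x)=\sup_\Lambda\langle\min(1,R_x^2)\rangle$, with suprema over admissible sets. There is $\kappa>0$ such that, for large $d$,*

$$
\sum_xe^{2\kappa|x|}U(x)\le C,\qquad \sum_{x\neq0}e^{\kappa|x|}\widehat U(x)\le C/\ell .
\tag{17}
$$

*Proof.* In the static case we first bound the diameter by an arbitrary finite number. The estimates do not depend on it, and Fatou's lemma removes it at the end.

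Write $\langle\cdot\rangle_y$ for the average over $V_y$ alone. Equation (8) gives, for $r\ge1$,

$$
\big\langle(t|\Gamma_y|)^p;\ r\le|\Gamma_y|\le Mr\big\rangle_y\le C_M\,t\,r^{\gamma/\ell}\,\mathbf 1\{r\le1/\eta\}.
\tag{18}
$$

The range $|\Gamma_y|\le1$ contributes at most $Ct$. Thus any *window* of $|\Gamma_y|$, meaning an interval with bounded ratio of endpoints that do not depend on $V_y$, contributes $O(t)=o(1/K)$. Summing Eq. (18) over windows gives

$$
\langle(t|\Gamma_y|)^p\rangle_y\le C/K .
\tag{19}
$$

Let $c(\Sigma)=1$ for $|\Sigma|\le\Sigma_*$ and $c'(\Gamma)=1$ for $|\Gamma|\le t^{-2}$. Let both equal $\varepsilon$ otherwise. With $r_y=t|\Gamma_y|R_y$ and $Z_y=t|\Gamma_y|N_y$, define

$$
f_x=R_x^p\,J([N_x])\,c(\Sigma_x),\qquad g_y=r_y^p\,J([Z_y])\,c'(\Gamma_y).
$$

Put $S(x)=\sup_\Lambda\langle f_x\rangle$. Then $C^{-1}\varepsilon\,U\le S\le CU$.

*Step 1: the average over one potential.* Consider first $|V_y-E|<\delta$, where $\rho\le\rho(E)(1+\varepsilon)$ if $\delta$ is small.

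If $|\Sigma_y|>\Sigma_*$, then $|\Gamma_y|<1$ and the contribution to $\langle g_y\rangle_y$ is $o(1/K)f_y$. Otherwise the ranges $|W_y|\ge1$ and $|W_y|\le\eta N_y^2$ contribute $o(1/K)f_y$, by Eqs. (7) and (18).

In the remaining range put $|W_y|=t^{1+\xi}$ and $b=[N_y]$. Then $-1<\xi<a-1-2b$ and $[Z_y]=b+\xi+O(1/\ell)$. The measure $(t/|W_y|)^p\,dW_y$, summed over both signs, becomes $2t\ell e^{\gamma\xi}d\xi$. The part $\xi>1+O(1/\ell)$ carries the factor $c'=\varepsilon$, and its integral is finite in both cases. Equations (2) and (16) therefore bound the contribution by $(\vartheta_0+C\varepsilon+o(1))f_y/K$.

For $|V_y-E|\ge\delta$ we use the equation $(H-z)G_\Lambda=1$ on the same set $\Lambda$. It gives

$$
r_y\le(t/\delta)\Big(\delta_{y,0}+\sum_{y'\sim y}r_{y'}\Big).
$$

Since $(K+1)^{p-1}\le C$, Eq. (19) bounds this contribution to $\langle g_y\rangle$ by $C_\varepsilon t\,[S(y)+\bar S(y)]$. Here $\bar S(y)$ is the mean of $S$ over the neighbors of $y$. Altogether,

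$$
K\langle g_y\rangle\le(\vartheta_0+C\varepsilon+o(1))S(y)+o(1)\bar S(y).
\tag{20}
$$

*Step 2: the sum over neighbors.* Let $x\ne0$. In the static case let $\mathcal N$ be the set of all neighbors of $x$, and put $\Gamma_*=t^{-2}$. In the dynamic case let $\mathcal N$ consist of the at most $L$ neighbors closer to the origin, and put $\Gamma_*=t^{-\varepsilon^2}$. In both cases $|\mathcal N|/\Gamma_*\to0$.

Equation (9) gives $R_x\le\sum_yr_y$. For $p<1$ we use subadditivity. For $p>1$ we use Hölder's inequality, with $(2L)^{p-1}\to1$ and $(2K)^{p-1}\le C$. The result is

$$
R_x^p\le(1+o(1))\sum_{y\in\mathcal N}r_y^p+C\sum_{y\notin\mathcal N}r_y^p .
\tag{21}
$$

Loops can almost decouple a resonance at $y\in\mathcal N$ from $x$. This is the event $\mathcal B_y=\{|\Gamma_y|>\Gamma_*,\ |\theta_y|\le\varepsilon^2\}$. On it we use Eq. (10) in place of Eq. (21), so that $R_x\le R_x^{(y)}+\varepsilon^2r_y$. The first term does not depend on $V_y$. Equations (8) and (19) then give

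$$
\langle f_x;\mathcal B_y\rangle\le C_\varepsilon S(x)/\Gamma_*+C\varepsilon S(y)/K .
\tag{22}
$$

Outside these events we multiply Eq. (21) by $J([N_x])c(\Sigma_x)$ and examine each $y\in\mathcal N$.

Suppose $|\Gamma_y|\le\Gamma_*$. In the static case the term is at most $g_y$. In the dynamic case the range consists of $O(\varepsilon^2\ell)$ windows, so its average is at most $C\varepsilon^2U(y)/K\le C\varepsilon S(y)/K$.

Suppose $|\Gamma_y|>\Gamma_*$, so that $|\theta_y|>\varepsilon^2$. In each of the two formulas (10), the two terms are within a factor $2$ in norm only on one window of $|\Gamma_y|$. Outside these two windows,

$$
N_x\ge\tfrac12\varepsilon^2Z_y,\qquad |\Sigma_x|\ge\tfrac12\varepsilon^4t^2|\Gamma_y| .
$$

The first inequality gives $J([N_x])\le(1+o(1))J([Z_y])$. The second gives $c(\Sigma_x)\le c'(\Gamma_y)$, except on the window $t^{-2}\le|\Gamma_y|\le2\Sigma_*\varepsilon^{-4}t^{-2}$. The three windows contribute $o(1/K)S(y)$. Elsewhere the term is at most $(1+o(1))g_y$.

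Combining these estimates with Eq. (20), and fixing $\varepsilon$ small, we obtain for some $\vartheta<1$

$$
S(x)\le\frac1K\sum_{y\in\mathcal N}\big[\vartheta S(y)+o(1)\bar S(y)\big]+\frac{C_\varepsilon}K\sum_{y\notin\mathcal N}S(y)+o(1)S(x).
$$

Multiply by $e^{2\kappa|x|}$, with $\vartheta e^{2\kappa}<1$, and sum over $x\ne0$. In the second sum a given $y$ occurs for at most $L$ sites $x$, and $L/K\to0$. Since $S(0)\le C$ and all sums are finite, the first bound in Eq. (17) follows.

*Step 3: the second bound.* Equation (8) gives

$$
\langle\min(1,r_y^2)\rangle_y\le\min\{1,\ CtR_y\min(1,tR_y/\eta)\}\le CtR_y^p .
$$

Call a neighbor of $x$ *inward* if it is closer to the origin, and *outward* otherwise. There are at most $|x|$ inward neighbors. Splitting $\sum_yr_y$ accordingly yields

$$
\widehat U(x)\le C|x|^2t\sum_{y\ \rm inward}U(y)+\frac CK\sum_{y\ \rm outward}U(y).
$$

A given $y$ occurs at most $K$ times in the first sum and at most $|y|$ times in the second. The weighted sum over $x$ is thus at most $CKt+C/K\le C/\ell$. ∎

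From now on $\Lambda=\mathbb Z^d$ in the static case. In the dynamic case $\Lambda$ is the ball $|x|\le\ell^2/2$, and we check that this restriction is harmless. The resolvent identity gives

$$
\|(G-G_\Lambda)\delta_0\|\le(Kt/\eta)\,\|\mathbf 1_{\partial\Lambda}G_\Lambda\delta_0\| .
$$

By Eqs. (11) and (17), the mean square of the right-hand side is at most $C\eta^{-3}e^{-\kappa\ell^2/2}$. This is smaller than every power of $t$.

Conjugating $H$ by $e^{\eta|x|}$ changes it by at most $Kt(e^\eta-1)\le\eta/2$ in norm. This gives the Combes-Thomas bound $\|e^{\eta|x|}G\delta_0\|\le2/\eta$, so distances beyond $\eta^{-2}$ are negligible. Hence $\sum_x|x|^m|P(x)-P_\Lambda(x)|$ is smaller than every power of $t$. Together with Eq. (17), this proves the moment bound in part (i).

### C. A single path and its environment

Fix $n$. Constants may now depend on $n$. For $|x|=n$, iterate Eq. (9) along inward steps, and stop each term at its first outward step. This gives

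$$
\psi_x(0)=\sum_{\mathbf x}A_{\mathbf x}+Y_x,\qquad A_{\mathbf x}=\prod_{j=1}^n(-t\Gamma_j).
\tag{23}
$$

The sum runs over the shortest paths $\mathbf x=(x_0=x,\dots,x_n=0)$. An index $j$ refers to the site $x_j$ in $\Lambda\setminus\{x_0,\dots,x_{j-1}\}$.

The remainder $Y_x$ has $O(K)$ terms. Consider one with $j$ inward steps followed by an outward step to $y$. Averaging successively over the potentials along it, Eq. (19) bounds its $p$th moment by $(C/K)^{j+1}U(y)$. For given $y$ there are at most $(n+1)K^j$ such terms on the whole shell. Therefore

$$
\sum_{|x|=n}\langle|Y_x|^p\rangle\le C/K .
\tag{24}
$$

Call $x$ *generic* if its nonzero coordinates all equal $\pm1$. The shell has $O(K^{n-1})$ other sites, and $\langle|A_{\mathbf x}|^p\rangle\le CK^{-n}$. Their total weight in $P_\Lambda$ is thus $O(1/K)$. The generic sites carry $(1+o(1))K^n$ shortest paths, all equivalent by symmetry. We fix one of them and a new small parameter $\varepsilon$.

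Let $\chi_i$ be the vector $\psi_{x_i}$ on the set $(\Lambda\setminus\mathbf x)\cup\{x_i\}$, and put

$$
h_{ik}=t\sum_{y\sim x_k}\chi_i(y).
$$

Eliminating all sites off the path leaves the symmetric matrix $V-z+h$ on the path. Let $\mathcal G$ be the event that

$$
\|\chi_i-\delta_{x_i}\|\le\ell^{-1/4},\quad |h_{i,i+1}-t|\le t^{3/2},\quad |h_{ik}|\le t^{|i-k|-\varepsilon/4}\ \ (|i-k|\ge2),
\tag{25}
$$

and that $|V_y-E|>t^{\varepsilon/3}$ at the off-path vertices of the $n$-cube spanned by $0$ and $x$. This event depends only on off-path potentials. On it, $|h_{ii}|\le t\sqrt K\le t^{1/2}$.

**Lemma 2.** $\operatorname{Prob}(\mathcal G)\to1$.

*Proof.* The condition on the cube is immediate. By translation invariance and Eq. (17),

$$
\big\langle\min(1,\|\chi_i-\delta_{x_i}\|^2)\big\rangle\le\sum_{y\neq0}\widehat U(y)\le C/\ell .
$$

The function $U$ is summable and invariant under the point group. Hence $U(y)\le C_mK^{-m}$ if $y$ has $m$ nonzero coordinates.

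Let $m=|i-k|\ge1$. Relative to $x_i$, the site $x_k$ has at most $K$ neighbors with $m+1$ nonzero coordinates, $m$ neighbors with $m$, and $m$ neighbors with $m-1$. For $m=1$ the last of these is $x_i$ itself, which supplies the term $t$. Thus

$$
\langle|h_{i,i+1}-t|^p\rangle\le Ct/K,\qquad \langle|h_{ik}|^p\rangle\le CtK^{1-m}\quad(m\ge2).
$$

Since $1/K\le Ct\ell$, Markov's inequality gives Eq. (25) with probability tending to one. ∎

We introduce the logarithmic variables

$$
u_j=[\,|\Gamma_j|\,],\qquad b_j=\sum_{i>j}(u_i-1).
$$

Thus $b_n=0$ and $|A_{\mathbf x}|=t^{-b_0}$.

**Lemma 3.** *On $\mathcal G$, suppose that $|u_k-1|<1-\varepsilon$ for all $k>j$. Then $\Sigma_j=O(t^{\varepsilon/2})$ and, for $k\ge j$,*

$$
|\psi_j(x_k)|=(1+o(1))\,t^{b_k-b_j},\qquad N_j^2=(1+o(1))\sum_{k\ge j}t^{2(b_k-b_j)} .
\tag{26}
$$

*If in addition $j\ge1$ and $u_j>2+\varepsilon$, then $|\Sigma_{j-1}|\ge t^{-\varepsilon}/2$.*

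*Proof.* Eliminate $x_n,x_{n-1},\dots,x_{j+1}$ in turn, starting from $h^{(n)}=h$:

$$
h^{(k-1)}_{il}=h^{(k)}_{il}-\Gamma_kh^{(k)}_{ik}h^{(k)}_{kl},\qquad \Sigma_k=-h^{(k)}_{kk}.
$$

Since $|\Gamma_k|\le t^{-2+\varepsilon}$, the correction for $i\le l<k$ is at most

$$
Ct^{-2+\varepsilon}\,t^{(k-i)+(k-l)-\varepsilon/2}\le Ct^{\,l-i+\varepsilon/2}.
$$

By induction the diagonal stays $O(t^{\varepsilon/2})$, the first off-diagonal stays $t(1+o(1))$, and the other entries stay $O(t^{|i-l|-\varepsilon/4})$. One further elimination proves the last claim.

Back substitution gives

$$
\psi_j(x_k)=-\Gamma_k\sum_{j\le i<k}h^{(k)}_{ki}\psi_j(x_i).
$$

Each step multiplies the amplitude by at least $(1-o(1))t^{1-\varepsilon}$. The terms with $i\le k-2$ are therefore smaller than the term $i=k-1$ by a factor $O(t^{3\varepsilon/4})$. This proves the first formula in Eq. (26) by induction. The second follows from $\psi_j=\sum_{k\ge j}\psi_j(x_k)\chi_k$ and Eq. (25). ∎

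### D. Summation of the paths

Define the regular region $\mathcal R_\varepsilon$ by

$$
|u_j-1|<1-\varepsilon,\qquad b_{j-1}+b_j<a-1-\varepsilon\quad(1\le j\le n),\qquad b_j>\varepsilon\quad(1\le j<n).
\tag{27}
$$

Write $I=w(\Sigma_x)R_x^2/N_x^2$ for the integrand of Eq. (11).

*Weight of the regular region.* On $\mathcal G\cap\mathcal R_\varepsilon$, Lemma 3 gives

$$
I=(1+o(1))\,\rho(E)\,\frac{X^2}{1+X^2},\qquad X=t^{-b_0}.
$$

It also gives $N_j=(1+o(1))t^{-b_j}$ for $j\ge1$. By Eq. (27), $\eta N_j^2|\Gamma_j|\to0$, and hence $|W_j|=(1+o(1))t^{u_j}$. Conversely, suppose the exponents of the $|W_j|$ lie in $\mathcal R_{2\varepsilon}$. The same argument, applied for $j=n,n-1,\dots,1$, shows that the $u_j$ lie in $\mathcal R_\varepsilon$.

At fixed off-path potentials, the map from $(V_{x_1},\dots,V_{x_n})$ to $(W_1,\dots,W_n)$ is triangular with unit Jacobian. In the regular region

$$
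|V_{x_j}-E|\le|W_j|+|\Sigma_j|=O(t^{\varepsilon/2}),
\tag{28}
$$

so the joint density is $(1+o(1))\rho(E)^n$. Up to a change of $\varepsilon$ by a factor $2$, we find

$$
\langle I;\mathcal G\cap\mathcal R_\varepsilon\rangle=(1+o(1))\,\rho(E)\,[2\rho(E)t\ell]^n\int_{\mathcal R_\varepsilon}\frac{X}{1+X^2}\,db_0\cdots db_{n-1}.
$$

The integral concentrates at $b_0=O(1/\ell)$, with

$$
\ell\int\frac{X\,db_0}{1+X^2}=\int_0^\infty\frac{dX}{1+X^2}=\frac\pi2 .
$$

As $\varepsilon\to0$, the volume of the section $b_0=0$ of $\mathcal R_\varepsilon$ tends to $2^nk_n(a)$. Multiplying by $K^n$ and using Eq. (2), we see that the regular regions of all paths have total weight

$$
\frac{\pi}{2\ell}\,\rho(E)\,\lambda^nk_n(a)\,(1+o(1)),
\tag{29}
$$

where $d\to\infty$ is followed by $\varepsilon\to0$.

*Lower bound.* For two different paths with the same endpoints, the events $\mathcal G\cap\mathcal R_\varepsilon$ are disjoint. Indeed, Eq. (28) for one path violates the cube condition for the other. Equation (29) is therefore a lower bound on the weight of the shell.

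*Upper bound.* If $|Y_x|$ exceeds every $|A_{\mathbf x}|$, then $I\le C|Y_x|^p$, which is negligible by Eq. (24). Otherwise we assign the configuration to a path with maximal $|A_{\mathbf x}|$. Then $I\le C\min(1,|A_{\mathbf x}|^2)$. We must show that the configurations outside $\mathcal G\cap\mathcal R_\varepsilon$ contribute at most $(C\varepsilon+o(1))t^n\ell^{n-1}$ per path.

Let $m_j$ be the integer part of $\max(0,\ln|\Gamma_j|)$, and put $Q=\min(1,|A_{\mathbf x}|^2)^{2/3}$. By Eq. (8), a given vector $(m_j)$ has probability at most $Ce^{-\sum m_j}$, conditionally on the off-path potentials. For any set $\mathcal M$ of such vectors, under the same conditioning,

$$
\langle Q;\mathcal M\rangle\le Ct^n\sum_{(m_j)\in\mathcal M}e^{-|\sum_jm_j-n\ell|/3}\le Ct^n\ell^{n-1}.
\tag{30}
$$

This disposes of three types of configuration.

1. The complement of $\mathcal G$ is negligible by Lemma 2.
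2. Configurations with $I\le Ct^{\varepsilon}$ are negligible, because there $I\le Ct^{\varepsilon/3}Q$.
3. Each of the slabs $u_j\le\varepsilon$, $|u_j-2|\le\varepsilon$, $|b_{j-1}+b_j-a+1|\le\varepsilon$, and $|b_j|\le\varepsilon$ (the last for $1\le j<n$) contributes at most $C\varepsilon t^n\ell^{n-1}$. For $n\ge2$ it restricts one more linear form on the hyperplane $b_0=0$ to a range $O(\varepsilon)$. For $n=1$ it misses $b_0=0$.

Take any remaining configuration. Suppose some index has $|u_j-1|\ge1-\varepsilon$, and let $j$ be the largest one. Then $u_j>2+\varepsilon$, and Lemma 3 gives $|\Sigma_{j-1}|\ge t^{-\varepsilon}/2$. If $j\ge2$, this forces $u_{j-1}<0$, which is of type 3. If $j=1$, it gives $w\le Ct^\varepsilon$, which is of type 2. Hence $|u_j-1|<1-\varepsilon$ for all $j$, and Eq. (26) applies.

If $b_j<-\varepsilon$ for some $1\le j<n$, then $R_x^2/N_x^2\le2t^{2\varepsilon}$, which is again of type 2. Thus $b_j>\varepsilon$ for these $j$, and $N_j=(1+o(1))t^{-b_j}$ for $j\ge1$.

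Finally, the second bound in Eq. (8) reads $u_j\le a-2b_j+o(1)$. This is the same as $b_{j-1}+b_j\le a-1+o(1)$. Since the configuration avoids the slabs, it is regular.

Letting $d\to\infty$ and then $\varepsilon\to0$ proves Eq. (15) and completes part (i).

### E. Breakdown of the solution

Let $\lambda>1$ and $a\ge a_c$. On the full lattice, the weight that has left the origin is

$$
\sum_{x\ne0}P(x)=\big\langle w(\Sigma_0)(1-N_0^{-2})\big\rangle .
$$

The norm $N_0^2=1+t^2\|G_{\mathbb Z^d\setminus0}v\|^2$ increases as $\eta$ decreases. For any $1<a'<a_c$, part (i) and $w\le\rho_\infty$ therefore give

$$
\liminf_{d\to\infty}\ell\,\langle1-N_0^{-2}\rangle\ge\frac{\pi\rho(E)}{2\rho_\infty}F_{a'}(\lambda).
$$

For small fixed $\delta$ we have $w\ge\rho(E)/2$ when $|\Sigma_0|\le\delta$. The opposite event has probability $O(1/\ell)$ by Eq. (12). Hence

$$
\liminf_{d\to\infty}\ell\sum_{x\neq0}P(x)\ge C^{-1}F_{a'}(\lambda)-C,
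$$

with $C$ independent of $a'$.

By monotone convergence, $F_{a'}(\lambda)\uparrow F_{a_c}(\lambda)$ as $a'\uparrow a_c$. The limit is infinite, because the spectral theorem gives $k_n(a_c)\ge\mu(a_c)^nf_{a_c}(0)^2$ for even $n$. This proves part (ii). ∎

## IV. Anderson localization

### A. Dynamical correlation function and polarizability

Let $X(\mathbf q)=d^{-1}\sum_i\cos q_i$ be the variable familiar from dynamical mean-field theory [19]. The profile $P$ is constant on the generic sites of shell $n$. The mean of $e^{-i\mathbf q\cdot x}$ over these sites is $X(\mathbf q)^n+O(n^2/d)$. The moment bound allows us to sum Eq. (15) over $n$. With the Ward identity (6), we obtain for $\lambda\mu(a)<1$

$$
\boxed{\ \Phi^{RA}(E;\omega,\mathbf q)=\frac{2\pi}{-i\omega}\Big\{n_\eta-\frac{\pi\rho(E)}{2\ell}\big[F_a(\lambda)-F_a(\lambda X(\mathbf q))\big]+o(1/\ell)\Big\}\ }
\tag{31}
$$

uniformly in $\mathbf q$, where $\omega=2it^a$. The return probability is

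$$
\frac{P(0)}{n_\eta}=1-\frac{\pi}{2\ell}F_a(\lambda)+o(1/\ell).
\tag{32}
$$

Define the diffusion coefficient by the small-$\mathbf q$ form $\Phi^{RA}\simeq2\pi n_\eta/(-i\omega+Dq^2)$, and the conductivity by $\sigma=e^2n_\eta D$. The polarizability is then the second moment of $P$. On generic sites $\sum_ix_i^2=n$, so the theorem gives

$$
\frac{\sigma}{-i\omega}=\frac{e^2}{2d}\sum_x\sum_ix_i^2\,P(x)=\frac{\pi e^2\rho(E)}{4d\,\ell}\,\lambda F_a'(\lambda)\,(1+o(1)).
\tag{33}
$$

### B. Mobility edge and instability line

At fixed $Kt\ell$, the coupling (2) depends on energy through $\rho(E)$. The theorem identifies the line

$$
|\omega_c(E)|=t^{\,a_c+o(1)},\qquad \lambda(E)\,\mu(a_c)=1 .
\tag{34}
$$

At frequencies above it, the particle responds as in an insulator, even though $\lambda>1$. The weight that has left the origin is then of order $1/\ell$. Beyond the line it is parametrically larger. Close to the line,

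$$
F_a(s)\simeq\frac{f_a(0)^2}{1-s\mu(a)} .
$$

The coefficient in Eq. (33) thus diverges there as $(1-\lambda\mu)^{-2}$.

For $1<a\le2$ the solution is elementary. The function $\varphi(b)=\sum_{n\ge1}s^n\mathcal K_a^n(b,0)$ satisfies

$$
\varphi(b)=\frac s2\Big(1+\int_0^{a-1-b}\varphi(b')\,db'\Big),\qquad 0\le b<a-1 .
$$

Differentiating twice gives $\varphi''=-s^2\varphi/4$, with $\varphi'(0)=-s^2/4$ and $\varphi(a-1)=s/2$. Hence

$$
F_a(s)=\frac s2\tan\!\Big[\frac\pi4+\frac{s(a-1)}4\Big],\qquad a_c=1+\frac\pi\lambda\quad(\lambda\ge\pi).
\tag{35}
$$

For large $a$, the kernel (13) lies between the restrictions of $\frac12\mathbf 1\{|b-b'|<1\}$ to intervals of lengths $(a-1)/2$ and $a/2$. On an interval of length $T$, the top eigenvalue of this convolution kernel is $1-\pi^2/(6T^2)+o(T^{-2})$ [20]. Therefore $1-\mu(a)\sim2\pi^2/(3a^2)$, and

$$
a_c(\lambda)\sim\pi\sqrt{\frac{2}{3(\lambda-1)}},\qquad\lambda\downarrow1 .
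\tag{36}
$$

The line thus reaches zero frequency with an essential singularity at $\lambda(E)=1$. This is where the mobility edge lies on trees of large connectivity [10–12].

For comparison, Herre *et al.* estimated the correlation volume of random regular graphs by continuing the linearized cavity equation [15]. In our notation they found $\ln N_\xi=2\pi\ell/y$, with $\sin y/y=1/\lambda$. This agrees with $\ell a_c$ as $\lambda\downarrow1$. For large $\lambda$ it tends to $2\ell$, whereas Eq. (35) gives $a_c\to1$. The latter value corresponds to the golden-rule rate $Kt^2=t^{1+o(1)}$.

### C. Localized phase

For $\lambda<1$, the static case of Lemma 1 is uniform in $\eta$. It is therefore the fractional-moment criterion for localization at $E$ [7]. The condition of Ref. [8] corresponds to $\lambda<2/e$ for the box distribution.

The weight $k_n(\infty)$ is the density for a walk with uniform steps in $(-1,1)$ to return to zero after $n$ steps while staying positive. Almost every closed walk has exactly one cyclic shift with this property [21]. Hence

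$$
k_n(\infty)=\frac1{\pi n}\int_0^\infty\Big(\frac{\sin k}k\Big)^ndk,\qquad
F_\infty(s)=-\frac1\pi\int_0^\infty\ln\Big(1-s\,\frac{\sin k}{k}\Big)dk .
\tag{37}
$$

The local central limit theorem gives $k_n(\infty)\sim\sqrt{3/2\pi}\;n^{-3/2}$. The same power is known on trees [13]. Three properties of the limiting solution follow.

First, $F_\infty(1)$ is finite. The $1/\ell$ coefficient of the order parameter (32) stays bounded up to the threshold.

Second, the static polarizability diverges according to

$$
\lambda F_\infty'(\lambda)\sim\sqrt{3/2}\,(1-\lambda)^{-1/2}.
\tag{38}
$$

Third, the singularity of $F_\infty(\lambda X(\mathbf q))$ at $\lambda X=1$ is a square-root branch point. With $X\simeq1-q^2/2d$, it defines the localization length

$$
\xi^2\simeq\frac{1}{2d\,(1-\lambda)},\qquad \nu=\tfrac12 .
\tag{39}
$$

This is the value suggested by the approximate and numerical approaches of Ref. [17].

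### D. Comparison with the parquet theory

An instability line and a divergent polarizability, both anticipated in Ref. [5], do occur in the Anderson model. Their form differs from that prediction in three respects.

The singularity appears in the $\mathbf q$ dependence of $\Phi^{RA}$. The homogeneous function is fixed by Eq. (6). The exponent of the localization length is $1/2$, whereas the formulas of Ref. [5] give $1/4$.

The mechanism is also different. The high-dimensional static criterion of Ref. [5] is

$$
4\lambda_{\rm CPA}^2\big(\langle\chi^2\rangle_{\mathbf q}-\langle\chi\rangle_{\mathbf q}^2\big)=1 .
$$

Here $\chi(\mathbf q)=\sum_x|G_{\rm CPA}(x)|^2e^{i\mathbf q\cdot x}$ and $\lambda_{\rm CPA}=1/\chi(\mathbf 0)$. The bracket equals $\sum_{x\ne0}|G_{\rm CPA}(x)|^4$. Every $x\neq0$ has at least $2d$ images under the point group, so this sum is at most $\chi(\mathbf 0)^2/2d$. The left-hand side is thus at most $2/d$, and the criterion is never met in high dimensions. The threshold found here arises from chains of resonances, which produce the logarithm in Eq. (2).

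## V. Conclusions

We have determined the electron-hole correlation function of the Anderson model on the hypercubic lattice in the limit $d\to\infty$ at fixed $dt\ln(1/t)$. The result, Eq. (31), is an asymptotic formula for the exact function, so no causality condition or conservation law has to be imposed on it. A single kernel, Eq. (13), yields the return probability, the polarizability, the localization length, and the instability line. The region of validity $\lambda\mu(a)<1$ is sharp.

The result has definite limits. It concerns imaginary frequencies, that is, Laplace-averaged dynamics. Beyond the instability line we have proved that the insulating solution fails. We have not proved absolutely continuous spectrum or a positive diffusion constant there. The single point $\lambda=1$, $a=\infty$ is not covered. Finally, the exponents refer to the limit $d\to\infty$ taken before $\lambda\to1$, and they need not be those of any fixed dimension.
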